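# The MIMOME Channel with an Unknown Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-antenna Gaussian wiretap channel when the sender knows the intended receiver's channel matrix but only the number of antennas at the eavesdropper. The eavesdropper's channel may have any gains, any time variation and any finite delay spread. We determine the secrecy capacity exactly, for all array sizes and all powers. It is the concave envelope of a max-min of binary divergences, and Gaussian codebooks with artificial noise achieve it. For large arrays, the same formula gives the capacity to first order when the eavesdropper's matrix is flat and fixed but unknown. The converse rests on an entropy inequality for rotation-invariant sequences that is uniform in the block length.

## I. Introduction

An antenna array lets a sender favor one listener over another. How much secrecy this provides depends on what the sender knows about the unwanted listener, and a passive eavesdropper reveals very little.

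The wiretap channel of Wyner [1] and of Csiszár and Körner [2] is the standard model for this question. Khisti and Wornell [3], and independently Oggier and Hassibi [4], found its capacity when all three terminals have multiple antennas (the MIMOME channel) and both matrices are known to everyone. It is pointed out in [3] that knowledge of the eavesdropper's matrix is a strong assumption, and formulations without it are left open.

Here we remove that assumption. The legitimate terminals know only how many antennas the eavesdropper has. Its channel can be any linear system, with arbitrary multipath and motion.

Our main result is the secrecy capacity of this channel. The converse does not reveal the eavesdropper's channel to the sender, since the resulting bound is loose. Instead we choose a random eavesdropper and transform it into the intended receiver a few dimensions at a time. At each step the coordinates involved are nearly Gaussian, whatever the code.

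The closest earlier work is that of He and Yener [5], who treat a flat, arbitrarily varying eavesdropper. They give a universal code with artificial noise [6], and a converse that matches it in degrees of freedom. Our scheme is theirs with optimized powers and time sharing. Schaefer and Loyka [7] solve compound problems in which one worst channel determines the capacity, such as a spectral-norm ball. For finite uncertainty sets, the rate of [8] can be improved by coding across subchannels [9] or by alignment [10], so Gaussian optimality cannot be presumed. To our knowledge, no tight finite-power converse was available for an eavesdropper limited only by its number of antennas. Our telescoping follows [2], and our single step resembles the cavity scheme of [11]. We do not determine the capacity when the array and the delay spread are both small.

## II. Channel Model

The sender, the receiver and the eavesdropper have $n_t$, $n_r$ and $n_e\ge1$ antennas, and

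$$
y_r(t)=H_rx(t)+z_r(t),\qquad y_e(t)=\sum_{l=0}^{L}H_e(t,l)\,x(t-l)+z_e(t). \tag{1}
$$

The noises are i.i.d. $\mathcal{CN}(0,I)$, and $H_r$ is known to all terminals. The matrices $H_e(t,l)\in\mathbb C^{n_e\times n_t}$ are arbitrary, deterministic and known only to the eavesdropper.

A code of length $N$ maps a uniform message $M$ stochastically to $x(1),\dots,x(N)$, with $E\sum_t\|x(t)\|^2\le NP$. The input is zero at other times, and the eavesdropper records $t=1,\dots,N+L$. A rate is achievable if the error probability and $\sup_{H_e}I(M;y_e)/N$ both tend to zero.

Let $C_L$ be the secrecy capacity for delay spread $L$, and let $C_\infty$ be the capacity when one code sequence must work for every $L$. Let $C_{\rm flat}$ be the capacity when $L=0$ and $H_e$ is constant in time. Then $C_{\rm flat}\ge C_0\ge C_1\ge\dots\ge C_\infty$. Logarithms are natural.

## III. Secrecy Capacity

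Let $g_1,\dots,g_r$ be the nonzero eigenvalues of $H_r^\dagger H_r$, and let $d(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. Define

$$
R(P)=\max_{\substack{p_j\ge0\\ \sum p_j\le P}}\ \min_{\substack{\omega_j\in[0,1]\\ \sum\omega_j\le n_e}}\ \sum_{j=1}^r d\Big(\omega_j\,\Big\|\,\frac{g_jp_j}{1+g_jp_j}\Big), \tag{2}
$$

and let $C(P)$ be the least concave majorant of $R$ on $[0,\infty)$.

**Theorem 1.** *For every $H_r$, $n_e$ and $P>0$,*

$$
C_\infty=\lim_{L\to\infty}C_L=C(P).
$$

*Every rate below $C(P)$ is achievable with strong secrecy, that is, with $\sup_{H_e}I(M;y_e)\to0$ for every $L$.*

### A. Connection with the known-eavesdropper capacity

We have $\log\frac{1+x}{1+sx}=\min_\omega\big[d(\omega\|\frac{x}{1+x})-\omega\log s\big]$. Lagrange duality for the convex minimization in (2) therefore gives

$$
R(P)=\sup_{0<s\le1}\ \max_{\sum p_j\le P}\Big[\sum_j\log\frac{1+g_jp_j}{1+sg_jp_j}+n_e\log s\Big]. \tag{3}
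$$

The maximized sum is the capacity found in [3] for the known eavesdropper $H_e=\sqrt s\,H_r$. Thus the unknown eavesdropper acts as an attenuated copy of the receiver, and the sender chooses the attenuation $s$ at a cost of $n_e\log(1/s)$.

Put $\psi(s,c)=\max_{x\ge0}\big[\log\frac{1+x}{1+sx}-cx\big]$. Taking the concave envelope of (3) yields

$$
C(P)=\inf_{\lambda>0}\Big[\lambda P+\sup_{0<s\le1}\Big\{\sum_j\psi(s,\lambda/g_j)+n_e\log s\Big\}\Big]. \tag{4}
$$

### B. Structure of the optimal solution

The optimal sender spends the same fraction $s$ of the power of every eigenmode on artificial noise. Every direction then has the same signal-to-noise ratio, so the eavesdropper gains nothing by choosing where to listen. The null space of $H_r$ is unused. In [3] the optimal auxiliary variable equals the input, whereas here it does not.

If the eavesdropper's gain is bounded, its thermal noise acts as free artificial noise. For $\gamma>\max_jg_j$, let $\tilde C$ denote (4) with the gains $\tilde g_j=g_j/(1-g_j/\gamma)$.

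**Corollary 1.** *Suppose the linear map from $x$ to the noiseless part of $y_e$ has squared norm at most $\gamma$. Then $C_\infty\le\tilde C(P+r/\gamma)$. Equality holds if this value is attained in (3) without time sharing and with $sp_j\ge1/\gamma$ for all $j$.*

## IV. Proof of Theorem 1

If $n_e\ge r$, the eavesdropper can copy the receiver and (2) is zero. So assume $n_e<r$. Section IV-A proves achievability, and Section IV-B reduces the converse to one inequality. Section IV-C gives the Gaussian approximation and Section IV-D sets up the interpolation. Sections IV-E to IV-G bound one step of it.

### A. Achievability

Fix $s<1$ and $p$ with $\sum p_j<P$ such that the bracket in (3) equals some $R_0>0$. Discard the modes with $p_j=0$; more than $n_e$ remain. On mode $j$ send $\sqrt{sp_j}\,(u_j+v_j)$, where $v$ is white $\mathcal{CN}(0,1)$ artificial noise and $u$ is a codeword.

Draw the codeword entries i.i.d. $\mathcal{CN}(0,1/s-1)$. Use $M_1=e^{N(R_0-2\delta)}$ bins, one per message, each holding $M_2=e^{N(n_e\log(1/s)+\delta)}$ codewords. The encoder picks uniformly within the bin. The total rate is below the receiver's mutual information. Hence, with probability tending to one, the codebook is reliable and meets the power constraint.

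Let $N_e=n_e(N+\lceil\sqrt N\rceil)$. For $N\ge L^2$, the eavesdropper's output is a degraded version of $Z=A(u+v)$ for some $A$ with $N_e$ orthonormal rows. Let $D_m(A)$ be the divergence between the law of $Z$ given $M=m$ and $\mathcal{CN}(0,I/s)$. Then $I(M;Z)\le M_1^{-1}\sum_mD_m(A)$.

Let $\imath$ be the information density between $u$ and $Z$ for Gaussian $u$. It is a sum of $N_e$ i.i.d. terms of mean $\log(1/s)$. Jensen's inequality and a Chernoff bound give, as in [12],

$$
E\,D_m(A)\le E\log(1+e^{\imath}/M_2)\le e^{-cN}
$$

for some $c>0$ and all large $N$.

With probability tending to one, every codeword has norm at most $N$. If the codewords in bin $m$ satisfy this bound, then $D_m(A)\le2N^2$. Set $D_m(A)$ to zero otherwise. The bins are independent, so by Hoeffding's inequality the average of these variables exceeds $e^{-cN}+1/N$ with probability at most $\exp(-M_1/2N^6)$.

This allows a union bound over an $e^{-N}$-net of matrices $A$, which has $e^{O(N^3)}$ points. Moving to the nearest net point changes the law of $(M,Z)$ by $O(Ne^{-N})$ in total variation, and hence changes $I(M;Z)$ by $O(N^2e^{-N})$. Some codebook therefore has $\sup_AI(M;Z)\le2/N$.

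Finally, concatenate two such codes with independent messages and different powers. Giving the eavesdropper the two contributions separately shows that the leakage is at most the sum of the two leakages. This achieves every rate below $C(P)$.

### B. Reduction of the converse

**Proposition 1.** *Let $1\le\mu<J$ and $0<g_{\min}\le g_1,\dots,g_J\le g_{\max}<\gamma$. Consider a channel with $JK$ inputs and power $KP$. For each $j$, the receiver sees $K$ of the inputs through parallel channels of power gain $g_j$. The eavesdropper has an arbitrary fixed $\mu K\times JK$ matrix with $\|H_e\|^2\le\gamma$. Then the secrecy capacity is at most*

$$
K\,\tilde C(P+J/\gamma)+O(K^{7/8}),
$$

*where $\tilde C$ is (4) for the gains $\tilde g_j$ and $\mu$ eavesdropper antennas. The implied constant depends only on $J,\gamma,g_{\min},g_{\max}$ and an upper bound on $P$.*

To deduce Theorem 1, take $J=r$, $\mu=n_e$ and $K=\lfloor(L+1)/2\rfloor$, and cut time into blocks of length $K$. An eavesdropper in (1) can apply any $n_eK\times rK$ matrix to the eigenmode inputs of one block and receive the result during the next block. The delays involved are at most $2K-1\le L$. Hence

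$$
C_L\le\tilde C(P+r/\gamma)+O(L^{-1/8}).
$$

Also $\tilde C(x)\le C\big(x/(1-g_{\max}/\gamma)\big)$, and $C$ is continuous. Letting $L\to\infty$ and then $\gamma\to\infty$ proves the converse.

Keeping $\gamma$ fixed proves the bound in Corollary 1. For equality, use the code of Section IV-A for the gains $\tilde g_j$, with the artificial noise on each mode reduced by $1/\gamma$. Let $\xi$ be white unit noise. The input $x+\xi/\sqrt\gamma$ is then the signal of that code, and the receiver effectively sees it through the gains $\tilde g_j$. The eavesdropper sees a degraded version of a linear function of it, of rank at most $N_e$.

We now begin the proof of Proposition 1. Given a code of length $N$, let $X$ be the $JK\times N$ matrix obtained from $x+\xi/\sqrt\gamma$ by multiplying the rows of group $j$ by $\sqrt{\tilde g_j}$. Let $X_j$ be its $j$th block of $K$ rows. Only the marginal channels matter, so the receiver's output can be taken to be $Y=X+{}$unit noise.

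Let $G$ be $\mu K\times JK$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Choose $H_e/\sqrt\gamma$ to have orthonormal rows spanning the row space of $G\,\mathrm{diag}(\sqrt{\tilde g})$. The eavesdropper's output is then equivalent to $GX$.

We have $\sum_jE\|X_j\|^2/\tilde g_j\le NK(P+J/\gamma)$, where $\|X_j\|$ is the Frobenius norm. By Fano's inequality and (4), with $c_j=\lambda/\tilde g_j$, it suffices to prove that for all $c_j>0$,

$$
I(M;Y)-I(M;GX\mid G)\le\sum_jc_jE\|X_j\|^2+NK\Psi+O(NK^{7/8}), \tag{5}
$$

where $\Psi=\sup_{0<s\le1}\{\sum_j\psi(s,c_j)+\mu\log s\}\ge0$.

We use only two properties of $X$. First, $E\|X_j\|^2\le BKN$ for a constant $B$. Second, $X=X_0+\Xi$, where $\Xi$ is i.i.d. $\mathcal{CN}(0,\epsilon^2)$, is independent of $(M,X_0)$, and $\epsilon^2=g_{\min}/\gamma$. All $O(\cdot)$ constants below depend only on $J$, $B$ and $\epsilon$, and $K$ is large.

Every term of (5) is multiplied by $q$ when $(M,X)$ is replaced by $q$ independent copies placed side by side. We make this replacement. From now on, $N$ includes the factor $q$, and $o(N)$ refers to $q\to\infty$ with $K$ and the code fixed.

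### C. Rotation-invariant sequences

**Lemma 1.** *Let $\xi,\xi'\in\mathbb C^\nu$ have finite second moments, and let $\xi$ have a density. Suppose the law of $(\xi,\xi')$ is unchanged when any $2\times2$ unitary matrix is applied to the pair. With $\Gamma=E\xi\xi^\dagger$ and $\tau=E[\xi'\xi'^\dagger\mid\xi]$,*

$$
h(\xi)\ge\nu\log\pi e+2E\log\det\tau-\log\det\Gamma .
$$

The proof is in Appendix I. The matrix $\tau$ is a Stein kernel. Other entropy bounds in terms of Stein kernels appear in [13], and our transport argument is in the style of [14].

The next lemma is an entropic form of Freedman's theorem on rotatable sequences [15]. It uses the conditioning device of information-theoretic de Finetti theorems [16].

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_{n+1}\in\mathbb C^\nu$ have a joint law with side information $\mathcal S$ that is invariant under unitary mixing of the $\zeta_i$. Suppose $\zeta_{i+1}$ has a density and second moment $\Gamma_i$ given $(\mathcal S,\zeta_1^i)$, and that $\Theta_i=E\log\det\Gamma_i$ is finite. Then $\Theta_i$ is nonincreasing, and for $\ell+t\le n$,*

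$$
E\,D\Big(P_{\zeta_{\ell+1}^{\ell+t}\mid\mathcal S,\zeta_1^\ell}\,\Big\|\,\mathcal{CN}(0,\Gamma_\ell)^{\otimes t}\Big)\le2t(\Theta_\ell-\Theta_{\ell+t}).
$$

*Proof.* By exchangeability $\Gamma_i$ is a martingale, so $\Theta_i$ is nonincreasing. Lemma 1, applied conditionally to $(\zeta_{i+1},\zeta_{i+2})$, gives

$$
h(\zeta_{i+1}\mid\mathcal S,\zeta_1^i)\ge\nu\log\pi e+2\Theta_{i+1}-\Theta_i .
$$

The divergence equals $t(\nu\log\pi e+\Theta_\ell)-h(\zeta_{\ell+1}^{\ell+t}\mid\mathcal S,\zeta_1^\ell)$. By the chain rule it is at most $\sum_{i=\ell}^{\ell+t-1}(\Theta_\ell+\Theta_i-2\Theta_{i+1})$. Each term is at most $2(\Theta_\ell-\Theta_{\ell+t})$. ∎

### D. From the eavesdropper to the receiver

Let $U_1,\dots,U_J$ be independent Haar unitary $K\times K$ matrices. Let $x_{j,i}\in\mathbb C^N$ be row $i$ of $U_jX_j$, written as a column vector. Call $(x_{1,i},\dots,x_{J,i})$ *layer $i$*, and let $y_i$ be layer $i$ plus unit noise.

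A *$k$-row* is a sum $\sum_j\sum_{i\le k}e_{ji}x_{j,i}$ with fresh i.i.d. $\mathcal{CN}(0,1)$ coefficients. We write $I^*$ and $h^*$ for quantities conditioned on all coefficients, including the $U_j$. Thus the receiver has $y_1,\dots,y_K$, and the eavesdropper has $\mu K$ independent $K$-rows.

Put $m=\lfloor\sqrt K\rfloor$, $k_0=\lceil K^{3/4}\rceil$ and $k_1=K-m-J-1$. For $k_0\le k\le k_1$ and $0\le\ell<m$, let the observation $O_{k,\ell}$ consist of

- $\mu k+\ell$ independent $k$-rows,
- $y_{k+1},\dots,y_{k_1}$, and
- the last $\ell$ layers, without noise.

Write $\mathcal I_{k,\ell}=I^*(M;O_{k,\ell})$. Appendix II shows that the two ends are close to the receiver and to the eavesdropper:

$$
I(M;Y)-I(M;GX\mid G)\le\sum_{k=k_0+1}^{k_1}(\mathcal I_{k-1,\ell}-\mathcal I_{k,\ell})+O(NK^{3/4}). \tag{6}
$$

We will average (6) over $\ell$.

Fix $k$ with $k_0<k\le k_1$, and scale all rows in this step by $k^{-1/2}$. Let $\mathcal B_0$ consist of $\mu k-J$ independent $(k-1)$-rows and $y_{k+1},\dots,y_{k_1}$. For $1\le i\le m+J+1$, define the *probe* $\zeta_i=(a_i,b_i)$, where $a_i$ is layer $K+1-i$ and $b_i$ is a fresh $(k-1)$-row. Let $\mathcal B_\ell=(\mathcal B_0,\zeta_1^\ell)$. These variables contain the observed values only, not the coefficients.

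Each probe has $J+1$ components in $\mathbb C^N$. The joint law of $(M,\mathcal B_0)$ and the probes is invariant under unitary mixing of the probes, separately in each component. In particular, distinct components are conditionally uncorrelated. Write the second moment of $\zeta_{\ell+1}$ as

$$
\mathrm{diag}(\Sigma_1,\dots,\Sigma_J,W)\ \text{ given }\mathcal B_\ell,\qquad
\mathrm{diag}(\tilde\Sigma_1,\dots,\tilde\Sigma_J,\tilde W)\ \text{ given }(M,\mathcal B_\ell).
$$

Then

$$
E[\tilde\Sigma_j\mid\mathcal B_\ell]=\Sigma_j,\qquad E\,\mathrm{tr}\,\Sigma_j=\frac{E\|X_j\|^2}K,\qquad E\,\mathrm{tr}\,W=E\,\mathrm{tr}\,\tilde W\le JBN. \tag{7}
$$

All these blocks are $\succeq(\epsilon^2/2)I$ for $\ell\le m+J$. To see this, condition further on $X_0$ and the coefficients. A new layer carries its own independent part of $\Xi$. A new row has conditional variance $\epsilon^2/k$ times the squared distance of its coefficient vector from the span of the earlier ones. That squared distance has mean at least $J(k-1)-\mu k-m\ge k/2$. The same conditioning shows that the probes have conditional densities.

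Consequently $\Theta_0-\Theta_{m+J}=O(N)$ in Lemma 2, both for $\mathcal S=\mathcal B_0$ and for $\mathcal S=(M,\mathcal B_0)$. Let $\eta_\ell$ be the sum of the two divergences in that lemma with $t=J+1$, and put $\delta_\ell=\eta_\ell/N+K^{-1/4}$. The bounds telescope, so

$$
\frac1m\sum_{\ell<m}\delta_\ell=O(K^{-1/4}). \tag{8}
$$

Let $\mathcal G$ be either $\mathcal B_\ell$ or $(M,\mathcal B_\ell)$. Let $V$ be a list of linear combinations of the components of $\zeta_{\ell+1}^{\ell+J+1}$ and of independent unit noise vectors. Suppose its scalar coefficient matrix $A$ has full row rank and is independent of $\mathcal G$, the probes, the noises and the earlier coefficients. Let $\Phi(A)$ be the expected entropy that $V$ would have if the components were independent Gaussian vectors with the above second moments given $\mathcal G$.

**Claim 1.** *We have $\Phi(A)-\eta_\ell-o(N)\le h^*(V\mid\mathcal G)\le\Phi(A)$. If $A'$ is another such matrix and $A'A'^\dagger\succeq cI$ for a constant $c>0$, then*

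$$
\Phi(A)\le\Phi(A')+O\big(N\,E\|A-A'\|\big).
$$

*Proof.* The Gaussian model has the same conditional second moments as $V$. Hence $\Phi(A)-h(V\mid\mathcal G,A)$ is an expected divergence, and by data processing it lies in $[0,\eta_\ell]$. Revealing the remaining coefficients lowers the entropy by $o(N)$. That fact and the last assertion are proved in Appendix II. ∎

### E. One step

Neither layer $k$ nor layer $K-\ell$ enters $\mathcal B_\ell$, and the two are exchangeable. We may therefore identify layer $k$ with $a_{\ell+1}$, and we denote it by $a=(a^1,\dots,a^J)$. Counting rows gives

$$
O_{k-1,\ell}=(\mathcal B_\ell,\ y_k,\ b_{\ell+1},\dots,b_{\ell+J-\mu}).
$$

In $O_{k,\ell}$, the coefficients of layer $k$ form a $(\mu k+\ell)\times J$ Gaussian matrix. Apply to the rows the unitary matrix from its QR decomposition. The other coefficients remain i.i.d. Gaussian and are independent of the triangular factor. Thus $O_{k,\ell}$ is equivalent to $(\mathcal B_\ell,u)$, where

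$$
u_j=(\hat Ga)_j+b_{\ell+j},\qquad j=1,\dots,J,
$$

and $\hat G$ is the triangular factor divided by $\sqrt k$. By the Bartlett decomposition, $E\|\hat G-\sqrt\mu\,I\|=O(\ell/k+k^{-1/2})=O(K^{-1/4})$.

For positive definite $S$, define

$$
F(\Sigma,S)=\sum_j\log\det(I+S\Sigma_j)-\mu\log\det S,
$$

and set $S=\mu W^{-1}$ and $\tilde S=\mu\tilde W^{-1}$.

**Claim 2.**

$$
\mathcal I_{k-1,\ell}-\mathcal I_{k,\ell}\le E\big[F(\Sigma,I)-F(\Sigma,S)\big]+E\big[F(\tilde\Sigma,\tilde S)-F(\tilde\Sigma,I)\big]+O(N\delta_\ell)+o(N).
$$

*Proof.* The left side is the value of

$$
h^*(y_k,b_{\ell+1}^{\ell+J-\mu}\mid\mathcal G)-h^*(u\mid\mathcal G)
$$

at $\mathcal G=\mathcal B_\ell$, minus its value at $\mathcal G=(M,\mathcal B_\ell)$. The coefficient matrix of $u$ satisfies $AA^\dagger\succeq I$, both with $\hat G$ and with $\sqrt\mu I$. So Claim 1 evaluates all four entropies within the stated error.

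For $\mathcal G=\mathcal B_\ell$, and up to constants, the two Gaussian values are the expectations of

$$
F(\Sigma,I)+(J-\mu)\log\det W
$$

and

$$
\sum_j\log\det(W+\mu\Sigma_j)=F(\Sigma,S)+(J-\mu)\log\det W+\mu N\log\mu .
$$

The same formulas hold with tildes for the other choice of $\mathcal G$, and the constants cancel. ∎

### F. The consistency condition

So far nothing ties $\tilde S$ to $\tilde\Sigma$. We now show that $\tilde S$ nearly minimizes $F(\tilde\Sigma,\cdot)$.

**Claim 3.** *If $T\succ0$ is a function of $\mathcal B_\ell$ with $E\|\log T\|_F^2=O(N)$, then*

$$
EF(\tilde\Sigma,\tilde S)\le EF(\tilde\Sigma,T)+O\big(N\sqrt{\delta_\ell}\big)+o(N).
$$

*Proof.* Let $v$ and $v'$ be two further independent $k$-rows. Then $v''=(v+v')/\sqrt2$ is also a $k$-row. The three therefore have the same entropy $h^*(\cdot\mid M,O_{k,\ell})$.

In each group, rotate the first $k$ layers so that $v$ involves only layer $k$. The rotated $U_j$ is still Haar, and the coefficients of the other rows are still i.i.d. Gaussian. We obtain

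$$
v=\sum_j\chi_ja^j,\qquad v'=b_{\ell+J+1}+k^{-1/2}\sum_je_ja^j ,
$$

where $k\chi_j^2$ is Gamma distributed with shape $k$ and $e_j\sim\mathcal{CN}(0,1)$. With $\mathcal G=(M,\mathcal B_\ell)$, the equality of entropies gives

$$
2h^*(u,v''\mid\mathcal G)=h^*(u,v\mid\mathcal G)+h^*(u,v'\mid\mathcal G). \tag{9}
$$

The limiting values of $(\hat G,\chi_j,k^{-1/2}e_j)$ are $(\sqrt\mu I,1,0)$, and the expected distance to them is $O(K^{-1/4})$. In the Gaussian model with these values, the covariances of $v$, $v'$ and $v''$ given $u$ are

$$
W'=\sum_j(\tilde\Sigma_j^{-1}+\tilde S)^{-1},\qquad \tilde W,\qquad \tfrac12(W'+\tilde W).
$$

Use Claim 1 to bound the right side of (9) from above and the left side from below. The first bound needs only that the limiting matrices have full row rank. For the second, the actual coefficient matrix satisfies $AA^\dagger\succeq I/2$. The result is

$$
E\Big[2\log\det\frac{W'+\tilde W}2-\log\det W'-\log\det\tilde W\Big]\le O(N\delta_\ell)+o(N).
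$$

Let $Q=\tilde W^{-1/2}W'\tilde W^{-1/2}$. The bracket equals $\sum_i\log\frac{(1+z_i)^2}{4z_i}$, summed over the eigenvalues $z_i$ of $Q$. Since $W'\preceq J\tilde S^{-1}$, these lie in $(0,J]$. On that interval the summand is at least a constant times $(z_i-1)^2$. Hence

$$
E\|Q-I\|_F^2\le O(N\delta_\ell)+o(N). \tag{10}
$$

Now put $\Delta=\log(\tilde S^{-1/2}T\tilde S^{-1/2})$ and $f(\theta)=F(\tilde\Sigma,\tilde S^{1/2}e^{\theta\Delta}\tilde S^{1/2})$. In an eigenbasis of $\Delta$, expand each determinant $\det(I+e^{\theta\Delta}\tilde S^{1/2}\tilde\Sigma_j\tilde S^{1/2})$ in principal minors. It is a sum of exponentials in $\theta$ with nonnegative weights, so $f$ is convex. Moreover,

$$
f'(0)=\mathrm{tr}\,\Delta\big(\tilde S^{1/2}W'\tilde S^{1/2}-\mu I\big)=\mu\,\mathrm{tr}\,\Delta(Q-I).
$$

Thus $f(0)\le f(1)+\mu\|\Delta\|_F\|Q-I\|_F$.

The function $\|\log(A^{-1/2}BA^{-1/2})\|_F$ is a metric on positive definite matrices [17, Ch. 6]. Hence $\|\Delta\|_F\le\|\log\tilde S\|_F+\|\log T\|_F$. By (7) and $\tilde W\succeq(\epsilon^2/2)I$, we have $E\|\log\tilde S\|_F^2=O(N)$. The Cauchy–Schwarz inequality and (10) finish the proof. ∎

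### G. The capacity value

For $T_1\succeq T_2\succ0$, the function

$$
\Sigma\mapsto\log\det(I+T_1\Sigma)-\log\det(I+T_2\Sigma) \tag{11}
$$

is concave. Indeed, $\log\det(K_x+K_z)-\log\det K_z$ is convex in $K_z$ [18], and we may take $K_z=\Sigma+T_1^{-1}$ and $K_x=T_2^{-1}-T_1^{-1}$.

Let $S$ have eigenvalues $s_i$. Let $T$ have the same eigenvectors, with eigenvalues $t_i=\max(s_i,1)$. Then $E\|\log T\|_F^2\le E\|\log S\|_F^2=O(N)$, so Claim 3 applies.

Since $T\succeq I$, Jensen's inequality for (11), together with (7), gives

$$
E[F(\tilde\Sigma,T)-F(\tilde\Sigma,I)]\le E[F(\Sigma,T)-F(\Sigma,I)].
$$

Claims 2 and 3 now yield

$$
\mathcal I_{k-1,\ell}-\mathcal I_{k,\ell}\le E\big[F(\Sigma,T)-F(\Sigma,S)\big]+O\big(N(\delta_\ell+\sqrt{\delta_\ell})\big)+o(N). \tag{12}
$$

Since $T\succeq S$, the bracket is concave in each $\Sigma_j$. It is also unchanged when $\Sigma_j$ is conjugated by a diagonal unitary matrix in the eigenbasis of $S$. Averaging over these conjugations replaces $\Sigma_j$ by its diagonal $(\sigma_{ji})_i$ and cannot decrease the bracket. The coordinates with $s_i\ge1$ contribute zero, so

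$$
F(\Sigma,T)-F(\Sigma,S)\le\sum_{i:\,s_i<1}\Big[\sum_j\log\frac{1+\sigma_{ji}}{1+s_i\sigma_{ji}}+\mu\log s_i\Big]\le N\Psi+\sum_jc_j\,\mathrm{tr}\,\Sigma_j .
$$

Insert this in (12) and use (7). Average over $\ell$ using (8), and sum the at most $K$ steps in (6). Dividing by $N$ and letting $q\to\infty$ gives (5). This proves Proposition 1 and Theorem 1. ∎

## V. Zero-Capacity Condition and Scaling Laws

**Corollary 2.** *For $P>0$, the secrecy capacity $C(P)$ is zero if and only if $n_e\ge\mathrm{rank}\,H_r$.*

*Proof.* By (2), $R(P)>0$ exactly when $\sum_jg_jp_j/(1+g_jp_j)>n_e$ for some feasible $p$. If $n_e<r$, this holds for large $P$, and concavity makes $C$ positive at every $P>0$. If $n_e\ge r$, it never holds. ∎

The converse used delay spread only to obtain many dimensions with equal gain. A large array supplies such dimensions by itself.

**Theorem 2.** *Let $n_t=n\to\infty$, with $n_e/n\to\alpha\in(0,1)$, $\|H_r\|^2\le g_{\max}$ and total power $nP$. Then, for any such sequence of matrices $H_r$,*

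$$
C(nP)\le C_0\le C_{\rm flat}\le C(nP)+o(n).
$$

*Proof.* Only the last inequality remains to be shown. Fix $\delta\in(0,g_{\max})$ and a large $J$. Put $K=\lceil n/J\rceil$ and $\mu=\lfloor n_e/K\rfloor$. For large $n$, we have $1\le\mu<J$ and $J/\mu\le2/\alpha$.

Sort the eigenvalues of $H_r^\dagger H_r$ in decreasing order, pad them with zeros, and cut them into $J$ groups of $K$. Let $\hat g_j$ be the larger of $\delta$ and the top eigenvalue of group $j$. Let $\hat C$ be (4) for these gains and $\mu$ eavesdropper antennas.

A code for the original channel is also a code for the channel of Proposition 1 with gains $\hat g_j$. The function $\hat C$ is concave and vanishes at zero. Taking $\gamma$ large in the proposition therefore gives

$$
C_{\rm flat}\le(1+\delta)K\hat C(nP/K)+o(n).
$$

In formula (4) for $C(nP)$, restricting to $\lambda\ge\delta$ raises the infimum by at most $\delta nP$. For such $\lambda$, the function $\psi(s,\lambda/g)$ is nondecreasing in $g$, vanishes for $g\le\delta$, and is at most $b=\log(g_{\max}/\delta)$. Comparing each group with the preceding one gives

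$$
K\sum_j\psi(s,\lambda/\hat g_j)\le\sum_i\psi(s,\lambda/g_i)+Kb .
$$

In the supremum for $\hat C$, only those $s$ with $\mu\log(1/s)\le Jb$ matter. For them, $K\mu\log s\le n_e\log s+KJb/\mu$. Hence

$$
K\hat C(nP/K)\le C(nP)+\delta nP+Kb(1+2/\alpha).
$$

Finally, $C(nP)\le n\log(1+g_{\max}P)$. Let $n\to\infty$, then $J\to\infty$, then $\delta\to0$. ∎

The formula is especially simple for $r$ equal gains $g$. Put $\alpha=n_e/r<1$ and $\rho=gP/r$. Symmetry and concavity in (3) give

$$
R(P)=r\,d\Big(\alpha\,\Big\|\,\frac\rho{1+\rho}\Big)\quad\text{if }\frac\rho{1+\rho}\ge\alpha,
$$

and $R(P)=0$ otherwise. This function is convex until $\rho/(1+\rho)=\sqrt\alpha$ and concave afterwards. Let $\rho^*$ be the point where its tangent passes through the origin. Then $C=R$ for $\rho\ge\rho^*$, and below $\rho^*$ the sender transmits in bursts at that level. Corollary 1 holds with equality here whenever $\alpha\gamma\ge g$ and $\tilde g(P/r+1/\gamma)\ge\rho^*$.

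At high power,

$$
C(P)=(r-n_e)\log\rho-rH_2(\alpha)+o(1),
$$

where $H_2$ is the binary entropy. A sender who knew a flat $H_e$ could use its null space and achieve at least $(r-n_e)\log(1+\rho/(1-\alpha))$. The price of not knowing it thus tends to at least

$$
r\big[H_2(\alpha)-(1-\alpha)\log(1-\alpha)\big].
$$

When the eavesdropper has half as many antennas as there are modes, this is 1.5 bits per mode. By Theorem 2, the loss persists for flat, fixed eavesdroppers as the array grows. So the minimum of the known-channel capacities of [3] can overestimate the compound capacity by an amount linear in the array size.

## Appendix I. Proof of Lemma 1

Both sides change by the same amount under whitening, so assume $\Gamma=I$. Identify $\mathbb C^\nu$ with $\mathbb R^{2\nu}$.

By the theorems of Brenier and McCann [19, Thms. 2.9, 2.12 and 4.8], there is a convex function $\varphi$ with $E|\varphi(\xi)|<\infty$ and $\nabla\varphi(\xi)\sim\mathcal{CN}(0,I)$. Its Alexandrov Hessian $H$ satisfies $p(\xi)=p_G(\nabla\varphi(\xi))\det H(\xi)$ almost surely, where $p$ is the density of $\xi$ and $p_G$ is the Gaussian density. Thus

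$$
h(\xi)=\nu\log\pi e-E\log\det H(\xi).
$$

The vector $\xi_\theta=\xi\cos\theta+\xi'\sin\theta$ has the same law as $\xi$, and $E[\xi'\mid\xi]=0$. The nonnegative remainder

$$
\varphi(\xi_\theta)-\varphi(\xi)-\nabla\varphi(\xi)\cdot(\xi_\theta-\xi)
$$

therefore has mean $(1-\cos\theta)E[\xi\cdot\nabla\varphi(\xi)]$. Divided by $\theta^2$, it converges almost surely to $\frac12\xi'^{\mathsf T}H(\xi)\xi'$ as $\theta\to0$.

Let $\tau_{\mathbb R}=E[\xi'\xi'^{\mathsf T}\mid\xi]$. Fatou's lemma and the Cauchy–Schwarz inequality give

$$
E\,\mathrm{tr}(\tau_{\mathbb R}H)\le E[\xi\cdot\nabla\varphi(\xi)]\le\nu .
$$

Given $\xi$, the vector $\xi'$ is circularly symmetric, so $\det(2\tau_{\mathbb R})=(\det\tau)^2$. Since $\log\det(2\tau_{\mathbb R}H)\le2\,\mathrm{tr}(\tau_{\mathbb R}H)-2\nu$, we obtain $E\log\det H\le-2E\log\det\tau$. ∎

## Appendix II. Auxiliary Estimates

*Revealing the coefficients.* The variable $\mathcal B_\ell$ and the probes are functions of $\Lambda X$ and independent noise. Here $\Lambda$ is independent of $(M,X)$, has full row rank, and consists of orthonormal rows and Gaussian rows in an orthogonal subspace. It suffices to show that $I(\Lambda;M,\Lambda X)=o(q)$.

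Let $V_i$ be the pair $(M,\Lambda X)$ for the $i$th copy. The $V_i$ are i.i.d. given $\Lambda$. Also $I(\Lambda;V_1)<\infty$, because of the noise $\Xi$ and because $\log\det\Lambda\Lambda^\dagger$ is integrable. Now

$$
I(\Lambda;V_q\mid V_1^{q-1})=I(\Lambda;V_1)-I(V_1;V_2^q).
$$

The sequence $V_2^\infty$ determines the conditional law of $V_1$ given $\Lambda$. Hence $I(V_1;V_2^q)\uparrow I(V_1;\Lambda)$, and the chain rule gives the assertion.

*Changing the coefficients.* Let $\Gamma\succeq(\epsilon^2/2)I$ be the block-diagonal covariance in Claim 1, and identify $A$ with $A\otimes I_N$. Put $D=A-A'$ and $\theta=\|D\|$. Then

$$
A\Gamma A^\dagger\preceq(1+\theta)\big(A'\Gamma A'^\dagger+\theta^{-1}D\Gamma D^\dagger\big).
$$

Using $\log\det(S_1+S_2)\le\log\det S_1+\mathrm{tr}(S_1^{-1}S_2)$, we get

$$
\log\det A\Gamma A^\dagger-\log\det A'\Gamma A'^\dagger\le\theta\Big(O(N)+\frac{2\,\mathrm{tr}\,\Gamma}{c\epsilon^2}\Big).
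$$

Take expectations, using (7) and the independence of $\theta$ and $\Gamma$.

*Proof of (6).* The observation $O_{k_0,\ell}$ contains all but $O(K^{3/4})$ of the $y_i$. Each missing one adds at most $JN\log(1+B)$ to the information about $M$. Hence

$$
I(M;Y)\le\mathcal I_{k_0,\ell}+O(NK^{3/4}).
$$

At the other end, the eavesdropper can eliminate the last $K-k_1$ layers by a QR decomposition. This leaves $\mu K-J(K-k_1)$ independent $k_1$-rows. To obtain $O_{k_1,\ell}$, add $O(m)$ further $k_1$-rows, scaled by $k_1^{-1/2}$, and then $\ell$ layers.

Each addition has entropy at most $O(N)$, by the power bound. Given $M$, $X_0$, the coefficients and the earlier observations, it has entropy at least $-O(N)$. For a layer, this holds because of its independent part of $\Xi$. For a row, the conditional variance is $\epsilon^2/k_1$ times a Gamma variable of shape at least $k_1/2$. So each addition contributes $O(N)$ information, and

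$$
\mathcal I_{k_1,\ell}\le I(M;GX\mid G)+O(Nm).
$$

The two bounds together give (6). ∎
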